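# Saturation of the Distance Between Trajectories for Every Initial Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baran and Bonasera found numerically that the mean distance between two chaotic trajectories saturates at a value $d_\infty$ which does not depend on their initial separation $d_0$. We prove the exact form of this statement for the logistic map, for every $d_0$ and every regular or Collet–Eckmann parameter, hence for almost every parameter. More generally, any finite number of trajectories started at fixed offsets from one random point become independent, apart from the bands they occupy. The value $d_\infty$ is independent of $d_0$ when the chaotic attractor has one band, and depends on $d_0$ when it has several.

---

Nearby trajectories of a chaotic system separate exponentially until the size of the attractor stops them. Baran and Bonasera [1] proposed the saturation value $d_\infty$ of their mean distance as an indicator of chaos complementary to the Lyapunov exponent (LE). Their simulations showed no dependence on the initial separation $d_0$. For two fully chaotic maps they evaluated $d_\infty$ as the mean distance between independent samples of the invariant measure.

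This evaluation assumes that two trajectories become independent although each determines the other, and the assumption can fail. For the fully chaotic triangular map of [1] one has $f^n(x)=\mathrm{dist}(2^nx,2\mathbb Z)$, so $d_0=2^{-k}$ gives $d_\infty=0$ instead of $1/3$. The closest rigorous results known to us are of three kinds:

i) Mixing gives independence for pairs drawn from a two-dimensional density (see [2] for typical pairs of interval maps). By Fubini's theorem this settles time averages for almost every $d_0$. It does not cover any prescribed $d_0$, nor the convergence of the mean distance without a time average.

ii) Joint ergodicity theorems [3] give independence along a line for piecewise monotone maps with *distinct* entropies. In our problem the entropies coincide, and the map has a critical point which may be recurrent.

iii) Local symmetries of Julia sets, local conjugacies, and joinings which charge a holomorphic graph are rigid and, under suitable hypotheses, algebraic [4–6]. These results describe exceptional curves, but not the distribution of the others.

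Here we prove independence for every separation, for any number of trajectories, and for almost every parameter of the logistic map.

Let $f(x)=rx(1-x)$ with $0<r\le4$, and let $0<d_0<1$. For an infinite ensemble, the quantities of [1] are

$$d_n=\frac1{1-d_0}\int_0^{1-d_0}|f^n(x)-f^n(x+d_0)|\,dx,\qquad d_\infty=\lim_{n\to\infty}\frac1n\sum_{i=1}^nd_i.\tag{1}$$

The parameter $r$ is *regular* if $f$ has an attracting cycle. It is *Collet–Eckmann* (CE) if $|Df^n(f(1/2))|$ grows exponentially. Almost every $r$ is of one of these two kinds [7].

In the CE case the attractor is a cycle of $p\ge1$ intervals, the bands. They carry absolutely continuous probability measures $\mu_j$, $j\in\mathbb Z/p$, which are mixing for $f^p$ and satisfy $f_*\mu_j=\mu_{j+1}$ [8]. Almost every $x$ has a *phase* $j(x)$, such that $f^n(x)$ lies in band $j(x)+n$ for large $n$. In the regular case the $\mu_j$ are the point masses on the cycle, and the phase is defined by convergence to them.

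**Theorem.** *Let $r$ be regular or CE, and let $a_1,\dots,a_q$ be any distinct real numbers. Let $E$ be a measurable set of points $x$ with all $x+a_i\in[0,1]$. For continuous $\Phi$ on $[0,1]^q$ put*

$$\Delta_n(x)=\Phi\big(f^n(x+a_1),\dots,f^n(x+a_q)\big)-\int\Phi\;d\big(\mu_{j(x+a_1)+n}\otimes\dots\otimes\mu_{j(x+a_q)+n}\big).$$

*Then*

$$\int_E\Delta_n\,dx\to0,\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\Delta_i(x)\to0\ \text{ for almost every }x\in E.\tag{2}$$

In particular, $d_\infty$ exists for every $d_0$, and

$$d_\infty=\sum_{l=0}^{p-1}w_l(d_0)D_l,\qquad D_l=\frac1p\sum_j\iint|x-y|\,d\mu_j(x)\,d\mu_{j+l}(y).\tag{3}$$

Here $w_l(d_0)$ is the fraction of starting points with $j(x+d_0)-j(x)\equiv l$.

The mechanism is as follows. At time $n$ each trajectory has resolved the starting point down to some scale. If one scale is much finer than the others, that trajectory is still random when the others are already determined. The mismatch of the logarithmic scales is close to a martingale. This martingale can stall only when two trajectories nearly merge up to a time shift (Lemma 3), and near-mergers are rare (Lemmas 1 and 2). Its variance therefore grows linearly, and the mismatch becomes large (Lemmas 4 and 5).

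For regular $r$ we have $\Delta_n\to0$ almost everywhere, so there is nothing to prove. The value $r=4$ is treated at the end. Let then $r<4$ be CE.

The substitution $z=r(1/2-x)$ turns $f$ into $z^2+c$ on $I=[-r/2,r/2]$, with $-2<c<-1$, and turns offsets into offsets. The critical values of all iterates lie in $[c,f(c)]$, and $f(c)<-c$. An inverse branch of an iterate, given on a real interval, therefore extends univalently to both half-planes. Below, $C$ and $\gamma$ are positive constants which may change from line to line. They may depend on $f$, on the offsets and on the roots defined below. We use three known facts.

a) There are $\varepsilon_0\le1/2$ and $\theta<1$ such that, for $z\in I$, every component of $f^{-n}(B(z,\varepsilon_0))$ has diameter at most $C\theta^n$ [9]. Since $|f'|\le5$ near $I$, there is then $\kappa>0$ such that, for $\eta\le\varepsilon_0$, every component $W$ of $f^{-n}(B(z,\eta))$ satisfies

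$$\operatorname{diam}W\le C\eta^\kappa\theta^n.\tag{4}$$

b) Some interval $V'$ in a band carries an induced map with full branches, bounded distortion and an exponential tail of inducing times [8]. Take the first return of this map to one of its cylinders $V\Subset V'$. We obtain a full-branch map $T=f^\tau:V\to V$ with $|\{\tau>n\}|\le Ce^{-\gamma n}$, and the inverse branches of all its iterates extend to $V'$. The Koebe theorems thus apply to these branches uniformly near $\overline V$.

A *root* is an interval $Z_0\subset I$ which some $f^{n_0}$ maps diffeomorphically onto $V$, with an inverse that extends to $V'$. Almost every point enters $V$, and small branch domains of iterates of $T$ can be pulled back to it. Hence almost every point lies in a root.

For $x$ in a root, let $Z_k(x)$ be the branch domain of $T^k\circ f^{n_0}=f^{n_k}$ containing $x$. We call it the *cylinder* of generation $k$, *time* $n_k$ and *depth* $\sigma_k=-\log_2|Z_k|$. The first generation of depth at least $R$ is denoted by $k_R$.

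c) The map $T$ has an invariant density $\varrho$, and its transfer operator satisfies $\|\mathcal L^k\varphi-\varrho\int\varphi\|_\infty\le Ce^{-\gamma k}\|\varphi\|_{BV}$ [10]. If $\mathrm{Leb}_Z$ is normalized Lebesgue measure on a cylinder of time $n(Z)\le n$ and phase $j$, then

$$\|f^n_*\mathrm{Leb}_Z-\mu_{j+n}\|_{TV}\le Ce^{-\gamma(n-n(Z))}.\tag{5}$$

This is Young's theorem [11], applied to the iterate of $f$ given by the greatest common divisor of the values of $\tau$.

By (4) and bounded distortion, for $k\le k'$,

$$\gamma(n_{k'}-n_k)-C\le\sigma_{k'}-\sigma_k\le C(n_{k'}-n_k).\tag{6}$$

Put $\omega_k(x)=\tau(f^{n_k}x)+\ln\big(|V|/\mathrm{dist}(f^{n_k}x,\partial V)\big)$. Then

$$\mathbb P(\omega_k\ge K\mid Z_k)\le Ce^{-\gamma K}.\tag{7}$$

Let $\mathcal B_N$ be the set of starting points for which one of the trajectories considered has $\omega_k>\ln^2N$ for some $k\le N^2$. Its measure decays faster than any power of $N$.

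For $L\ge K\ge1$, call $x$ *$(K,L)$-good at depth $R$* if $\omega_k\le K$ whenever $[\sigma_k,\sigma_{k+1}]$ meets $[R-L,R+L]$. We need two properties of this notion.

(G1) The points which are not good have measure at most $CLe^{-\gamma K}$. Indeed, an offending $k$ has $\sigma_k\le R+L$ and $\omega_k\ge\max(K,(R-L-\sigma_k)/C)$. Sum (7) over $k$, noting that by (6) a unit range of depths contains boundedly many generations. Summing only over cylinders inside the tripled interval $3J$ gives a local version: the points of an interval $J$ with an offending cylinder shorter than $J$ have measure at most $CLe^{-\gamma K}|J|$.

(G2) If $x$ is good and $\max(R-L,\sigma_0)+CK\le R'\le R$, then some cylinder of depth at least $R'-CK$ contains the $2^{2-R'}$-neighbourhood of $x$. It suffices to take the last cylinder of depth at most $R'-2K-C$.

We also need control between cylinder times. Let $W_i$, $1\le i\le n$, be the component of $f^{-i}(B(f^nx,\varepsilon_0))$ containing $f^{n-i}x$. Call $(x,n)$ *$H$-tame* if $0\notin W_i$ for $i>H$, and the local inverse of $f^n$ at $x$ extends to $B(f^nx,e^{-H})$.

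(T1) If $\omega_k\le K$ whenever $[n_k,n_{k+1}]$ meets $[n-C,n]$, then $(x,n)$ is $CK$-tame. Indeed, at a cylinder time the inverse branch is univalent on a disc of fixed radius. There is a cylinder time in $[n,n+CK]$, and $|f'|\le5$ gives the second condition. If $n\le C$, the first condition is trivial. Otherwise there is a cylinder time $n-i$ with $i\le K+C$ and $i$ so large that, by (4), $W_i$ lies in that disc. All further pullbacks are then univalent.

(T2) If $(x,n)$ is $H$-tame, then $f^n|_{W_n}$ has $O(\ln H)$ critical values. They are the points $f^i(0)$ with $0\in W_i$. If $i<i'$ are two such indices, then $f^{i'-i}(0)\in W_i$, so $|f^{i'-i}(0)|\le C\theta^i$. The CE condition and the inequality $|Df^k(c)|\le4^k|f^k(0)|$ give $|f^k(0)|\ge\gamma4^{-k}$. Hence $i'-i\ge\gamma i-C$, and the indices grow geometrically.

Two trajectories of $z^2+c$ can merge only by visiting opposite points $z$ and $-z$. We first show that inverse branches at opposite points always differ by a definite amount. Write $\mathcal Nh=h''/h'$. An inverse branch which is holomorphic on $B(z,\rho)$ is univalent there, so $|\mathcal Nh(z)|\le4/\rho$.

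**Lemma 1.** *There is $n_*$ with the following property. Let $h$ be a branch of $f^{-n}$, $n\ge n_*$, on the upper half-plane $\mathbb H$. Let $g$ be a branch of $f^{-m}$, $m\ge0$, on $-\mathbb H$. Put $Q(z)=\mathcal Nh(z)+\mathcal Ng(-z)$.*

*(a) For every disc $D\Subset\mathbb H$ we have $\sup_D|Q|\ge\gamma(D)>0$, uniformly in $h$ and $g$.*

*(b) Let $z_0\in I$ and let $H$ be large. Suppose that $h(z)$ and $g(-z)$ continue along all paths in $B(z_0,\varepsilon_0/2)\setminus\Sigma$, where $\Sigma$ consists of $O(\ln H)$ real points. Then*

$$\sup\{|Q(z)|:z\in\mathbb H,\ |z-z_0|<e^{-H}\}\ge\exp\big(-e^{C\ln^2H}\big).\tag{8}$$

*Proof.* (a) Since $-r/2<c$, the preimages of $-r/2$ are nonreal points of the Julia set. The iterated preimages of $0$ are dense in the Julia set, so there is a nonreal $\zeta$ with $f^{n_*-1}(\zeta)=0$. It is a simple critical point of $f^{n_*}$, because $0$ is not periodic.

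Write $h=h_1\circ h_0$, where $h_0$ is a branch of $f^{-n_*}$. A loop around $[c,-c]$ permutes these branches in a single cycle. So one of finitely many paths in $\mathbb C\setminus[c,-c]$, from $D$ to $c-\delta$, continues $h_0$ to a branch which tends to $\zeta$ at $c$. Near $\zeta$ the function $\mathcal Nh_1$ is uniformly bounded, since all critical values are real. At the end of the path we thus have

$$\mathcal Nh=\mathcal Nh_0+(\mathcal Nh_1\circ h_0)\,h_0'=-\frac1{2(z-c)}+O(|z-c|^{-1/2}).$$

The term $\mathcal Ng(-z)$ stays bounded there, because $-c\notin[c,f(c)]$. For a fixed small $\delta$ we get $|Q(c-\delta)|\ge1$. Near the path, $|Q(z)|\le8/\mathrm{dist}(z,[c,-c])$. The three circles theorem, along a fixed chain of discs, gives (a).

(b) Let $S$ consist of $-H$, $\ln(\varepsilon_0/2)$ and the numbers $\ln|z-z_0|$ with $z\in\Sigma\setminus\{z_0\}$. For $s<\ln(\varepsilon_0/2)$ put $\rho(s)=\max(1,\mathrm{dist}(s,S)/2)$.

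The function $e^\xi Q(z_0+e^\xi)$ is holomorphic and bounded by an absolute constant on $B(s+i\pi/2,\rho(s))$. For $\rho(s)=1$ this follows from $|Q(z)|\le8/\mathrm{Im}\,z$. For $\rho(s)>1$ the disc lies, with margin $1$, in a vertical strip which covers an annulus free of $\Sigma$. The continuation of $Q$ then satisfies $|Q(z)|\le16/|z-z_0|$.

Move from $s=-H-1$ in steps of $\rho(s)/10$ until $s$ exceeds $\ln(\varepsilon_0/2)-2$. Each gap of $S$ takes $O(\ln H)$ steps, so there are $O(\ln^2H)$ steps in all. Each disc of radius $\rho/2$ contains the next disc of radius $\rho/4$. Normalize the bound to $1$. By the three circles theorem, the supremum on each disc of radius $\rho/4$ is at most the square root of the preceding one. The last supremum is bounded below by (a) and the compactness of $I$. This proves (8). ∎

Fix $d\ne0$. An *admissible polynomial of type $(n,m)$* is either $P(t)=f^n(t)+f^m(t+d)$ or, if $nm=0$, $P(t)=f^n(t)-f^m(t+d)$. None of these vanishes identically.

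If $|f^n(t)-f^m(t+d)|<\eta\le\varepsilon_0$, then for some $i\ge0$ there is an admissible $P$ of type $(n-i,m-i)$ with

$$|P(t)|\le C\eta^{\kappa/2}\theta^{i/2}.\tag{9}$$

To see this, follow both orbits backwards as long as their signs agree. The segment between them shrinks according to (4). Either one orbit reaches time $0$, or we reach points $x,y$ of opposite signs, for which $|x+y|^2\le|f(x)-f(y)|$.

**Lemma 2.** *Let $P$ be admissible of type $(n,m)$ with $\max(n,m)\ge n_*$. Let $u$ be large and $H=\ln^3u$. Suppose that $|P(t_0)|\le e^{-u}$, and that $(t_0,n)$ and $(t_0+d,m)$ are $H$-tame. Put*

$$\rho=\frac{e^{-H}}{100\max(|Df^n(t_0)|,|Df^m(t_0+d)|)}.$$

*Then $\{|P|\le e^{-u}\}$ fills at most a fraction $u^{-40}$ of $[t_0-\rho,t_0+\rho]$.*

*Proof.* By symmetry assume $n\ge n_*$. Write $P=P_1+P_2$ with $P_1=f^n$, and let $h,g$ be the local inverses of $f^n,f^m$. By Koebe's theorem, $P_1$ and $P_2$ are univalent on $B(t_0,4\rho)$ and stay within $e^{-H}/4$ of their values at $t_0$. In particular $|P|\le1$ there.

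Suppose the conclusion fails. The real sublevel set then has capacity at least $u^{-40}\rho/2$. Its harmonic measure in $B(t_0,4\rho)$, seen from $B(t_0,2\rho)$, is therefore at least $\gamma/\ln u$. The two-constants theorem gives $|P|\le\eta:=e^{-\gamma u/\ln u}$ on $B(t_0,2\rho)$.

On $B(t_0,\rho)$, Cauchy's estimates give $|P'|\le\eta/\rho$ and $|P''|\le2\eta/\rho^2$. It follows that both $|P_i'|$ are comparable to $e^{-H}/\rho$, while $|P_i''|\le Ce^{-H}/\rho^2$. Hence

$$\mathcal Nh(P_1)+\mathcal Ng(P_2)=-\frac{P_1''}{P_1'^2}-\frac{P_2''}{P_2'^2}=O(\eta e^{2H}).$$

If $m=0$, the second terms on both sides vanish. Since $|(\mathcal Ng)'|\le Ce^{2H}$, we may replace $\mathcal Ng(P_2)$ by $\mathcal Ng(-P_1)$ with the same error. So $|Q|\le C\eta e^{2H}$ on a disc of radius $\gamma e^{-H}$ about $P_1(t_0)$.

By (T2), Lemma 1(b) applies with $H+C$ in place of $H$. This is a contradiction, since $H+e^{C\ln^2H}=o(u/\ln u)$. ∎

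We now construct the martingale. Let $\lambda=\int\ln|T'|\,\varrho\big/\int\tau\varrho>0$ be the LE, and put $w=\lambda\tau-\ln|T'|$. Following the idea of [12], we regard the infinite Birkhoff sum of $w$ as a distribution on $V$:

$$\langle\Xi,\varphi\rangle=\sum_{k\ge0}\int_V\varphi\cdot w\circ T^k\,dx.$$

By c), the $k$-th term is at most $Ce^{-\gamma k}\|\varphi\|_{BV}$. Thus $\Xi$ can be integrated over intervals, and its primitive is continuous.

For a diffeomorphism $\phi$ into $V$ put $\phi^\#\Xi=\Xi\circ\phi-\ln|\phi'|$. This operation respects composition. The integrals of $\phi^\#\Xi$ over intervals are continuous under locally uniform convergence of holomorphic $\phi$. On each branch domain of $T$ we have $T^\#\Xi=\Xi-\lambda\tau$.

Call a real-analytic diffeomorphism $\phi$ between subintervals of $V$ a *symmetry* if $\phi^\#\Xi-\Xi$ is constant. The branches of $T$ are symmetries. So are inverses, compositions and univalent limits of symmetries. The next proof adapts Levin's finiteness argument [4], the extraction of a vector field from a nondiscrete pseudogroup [13], and the local-to-global method of [5].

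**Lemma 3.** *(a) A sequence of symmetries which converges uniformly on a complex disc with real centre to a univalent symmetry is eventually constant.*

*(b) Every symmetry satisfies $f^k\circ\phi=f^l$ for some $k,l\ge0$.*

*Proof.* (a) Otherwise there are symmetries $\phi_i=\mathrm{id}+e_i$ on a disc $D$, with $0<\delta_i=\sup_D|e_i|\to0$. Choose a real $x\in\frac12D$ at which no $e_i$ vanishes, and whose $T$-itinerary eventually uses only two branches. This is possible because uncountably many points have such itineraries.

Let $h_k:V\to Z_k(x)$ be the inverse branches of $T^k$, and let $\ell_k=|Z_k(x)|$. The ratios $\ell_k/\ell_{k+1}$ are bounded. So we can choose $k=k(i)\to\infty$ such that $s_i=e_i(x)/\ell_k$ has modulus comparable to $\delta_i^{1/2}$. Along a subsequence, $G_i=(h_k-x)/\ell_k$ converges near $\overline V$ to a univalent map $G$. The symmetries $\chi_i=h_k^{-1}\circ\phi_i\circ h_k$ satisfy

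$$G_i\circ\chi_i=G_i+s_i+O(\delta_i).$$

Hence $(\chi_i-\mathrm{id})/s_i\to v:=1/G'$ on a complex neighbourhood of $\overline V$. The constants $(\chi_i^\#\Xi-\Xi)/s_i$ converge, as distributions, to $v\Xi'-v'$, which is therefore constant. So $\Xi'$ is a bounded analytic function on $V$.

For an inverse branch $b$ of an iterate of $T$, differentiating the relation $b^\#\Xi-\Xi=\text{const}$ gives $\mathcal Nb=(\Xi'\circ b)\,b'-\Xi'$. For two different inverse branches $b_1,b_2$ of $T$ it follows that $\mathcal N(b_1^j)-\mathcal N(b_2^j)\to0$ on $V$ as $j\to\infty$.

Write these iterates as words in $\pm\sqrt{z-c}$. They are initial parts of two periodic infinite words. These words differ, since $b_1$ and $b_2$ have disjoint images. Hence $b_1^j=h\circ b$ and $b_2^j=g\circ(-b)$, with a fixed branch $b$ and with branches $h,g$ of growing length. The difference of the nonlinearities is $(Q\circ b)\,b'$. So $Q\to0$ on the interval $b(V)$, and by Vitali's theorem locally uniformly on $\mathbb H$. This contradicts Lemma 1(a).

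(b) Restrict $\phi$ so that it is bi-Lipschitz, and take $K$ large. By (G1) and Fatou's lemma, there is a non-preperiodic $x$ such that $x$ and $\phi(x)$ are both $(K,K^2)$-good at infinitely many depths $R$. Let $h_R,\tilde h_R$ be the inverse branches onto the cylinders given by (G2) with $R'=R$, and put $z_R=h_R^{-1}(x)$.

The symmetries $\tilde h_R^{-1}\circ\phi\circ h_R$ are univalent on discs of fixed radius about $z_R$, with derivatives bounded above and below. The points $z_R$ and their images stay in a compact part of $V$. Pass to a subsequence along which the points and the maps converge. By (a), the maps are eventually equal to one symmetry $\phi_*$ on a disc $D$ centred at $\lim z_R$.

For $R'\gg R$ in the subsequence, write $h_{R'}=h_R\circ h$ and $\tilde h_{R'}=\tilde h_R\circ\tilde h$. Then

$$\phi_*\circ h=\tilde h\circ\phi_*.\tag{10}$$

As $R'\to\infty$, the set $h(D)$ shrinks to the nonperiodic point $z_R\in D$. We thus obtain two solutions $h_1,h_2$ of (10) with different fixed points. The compositions $h_1h_2$ and $h_2h_1$ also have different fixed points. They are branches of the same $f^{-k}$, and their partners in (10) are branches of the same $f^{-l}$. So the graph of $\phi_*$ is locally invariant under $F=(f^k,f^l)$ and contains two repelling fixed points.

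Let $\mathcal S$ be the Riemann surface formed by all irreducible germs of curves in $\mathbb C^2$ obtained by continuing this graph. Let $\pi_1,\pi_2$ be its coordinate functions. The map $F$ induces a holomorphic self-map $\hat F$ of $\mathcal S$, with finite fibres and two repelling fixed points. The surface is not hyperbolic, by the Schwarz lemma. It is not compact, since $\pi_1$ is nonconstant. So $\mathcal S$ is $\mathbb C$ or $\mathbb C^*$, and $\hat F$ is a polynomial or a monomial of degree at least two.

Each puncture is a superattracting fixed point of $\hat F^2$. Let $\mathcal G$ be the Green function of the filled Julia set of $f$. The relation $\mathcal G\circ\pi_1\circ\hat F=2^k\,\mathcal G\circ\pi_1$ makes $\mathcal G\circ\pi_1$ invariant under a dense set of rotations of the Böttcher coordinate at the puncture, hence radial. If $\pi_1$ had an essential singularity there, Picard's theorem would make $\mathcal G\circ\pi_1$ vanish on circles shrinking to the puncture. By the maximum principle $\pi_1$ would then be bounded near it, which is absurd.

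So $\pi_1$, and likewise $\pi_2$, is rational. The graph lies on an irreducible invariant algebraic curve, and $2^k=\deg\hat F=2^l$.

The polynomial $f^k$ is conjugate neither to a power nor to a Chebyshev polynomial or its negative. By the Medvedev–Scanlon theorem [14], the curve is therefore $y=g(x)$ or $x=g(y)$, where $g$ is a polynomial commuting with $f^k$. By [15, Theorem 1.3], $g$ is an iterate of $f$ followed by an affine map commuting with $f^k$. Since $c\ne0$, comparing the three leading coefficients shows that this affine map is the identity. Returning from $\phi_*$ to $\phi$ gives (b). ∎

On a root put $\Xi_0=\lambda n_0+(f^{n_0})^\#\Xi$. On each cylinder it equals $\lambda n_k+(f^{n_k})^\#\Xi$. Its mean $X_k$ over $Z_k$ therefore satisfies

$$X_k=\lambda n_k-\sigma_k\ln2+O(1),\tag{11}$$

and $\int_U\Xi_0=|U|X_k+O(|Z_k|)$ for every interval $U\subset Z_k$.

The integral of $\Xi_0$ is countably additive over partitions into cylinders of bounded generation, because the resulting double series converges absolutely by c). So $X_k$ is a martingale. Its increments are $O(\omega_k)$, and by (7) they have bounded conditional moments of all orders.

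Fix an interval $J_*$, whose length is a power of two, such that $J_*$ and $J_*+d$ lie in roots. Probabilities refer to a uniform $t\in J_*$, and a tilde marks the objects attached to $t+d$. Bisecting $J_*$ repeatedly gives the dyadic intervals of *level* $R$, which have length $2^{-R}$.

Let $M_R(t)$ be the mean of $\Xi_0(\cdot)-\tilde\Xi_0(\cdot+d)$ over the interval of level $R$ containing $t$. This is a martingale, and for $N/2\le R\le N$,

$$\big\|M_R-X_{k_R}+\tilde X_{\tilde k_R}\big\|_{L^4}\le C\ln^2N.\tag{12}$$

Indeed, the mean of $\Xi_0$ over an interval $J$ of level $R$ is $\mathbb E(X_{k_R}\mid J)+O(1)$, since only the two cylinders at the ends of $J$ give an error. Off $\mathcal B_N$, (G2), (6) and (11) show that $X_{k_R}$ is within $C\ln^2N$ of the value of $X$ on the smallest cylinder containing $J$. Both quantities have $L^8$ norm $O(N)$, so the contribution of $\mathcal B_N$ is negligible. The same holds for $t+d$.

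**Lemma 4.** *There are $A_2,A_4>0$ with the following property. Let $N$ be large, $N/2\le R_0<R_1\le N$ and $L=R_1-R_0\ge N^{0.8}$. Then*

$$\mathbb E\big((M_{R_1}-M_{R_0})^2\mid J\big)\ge A_2L,\qquad\mathbb E\big((M_{R_1}-M_{R_0})^4\mid J\big)\le A_4L^2\tag{13}$$

*for all intervals $J$ of level $R_0$ outside a family of total probability at most $1/N$.*

*Proof.* At most $CL$ generations separate $k_{R_0}$ from $k_{R_1}$. Burkholder's inequality bounds the fourth moment of $X_{k_{R_1}}-X_{k_{R_0}}$ by $CL^2$ on each cylinder $Z_{k_{R_0}}$. Those cylinders which meet $J$ lie in $3J$, so the same bound holds on $J$. By (12) and Markov's inequality, the upper bound in (13) holds outside a family of probability $O(N^{-3/2})$.

For the lower bound we first prove a dichotomy. Fix a large $K$ such that the bound $CK^2e^{-\gamma K}$ in (G1) is at most $1/16$. Let $t$ and $t+d$ be $(K,K^2)$-good at depth $R$, and let $J'\ni t$ have level $R$. By (G2), $3J'$ and $3J'+d$ lie in cylinders of length at most $2^{CK-R}$.

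Parametrize $J'$ by $[0,1]$. The maps of the two cylinders onto $V$ become a pair $(\alpha,\beta)$. This pair belongs to a compact family, depending only on $K$, of pairs which are univalent near $[0,1]$ and map $[0,1]$ into $V$. On $J'$, the distribution defining $M$ is $\alpha^\#\Xi-\beta^\#\Xi$ plus a constant.

Call a pair *neutral* if $\alpha^\#\Xi-\beta^\#\Xi$ is constant. Then $\beta\circ\alpha^{-1}$ is a symmetry, and Lemma 3(b) gives a relation $f^k\circ\alpha=f^l\circ\beta$. By Lemma 3(a), the same $k,l$ serve all nearby neutral pairs. The neutral pairs form a compact set, so we may take $k,l\le A_0(K)$.

For $\eta>0$, consider the pairs with $\max_{[0,1]}|f^k\circ\alpha-f^l\circ\beta|\ge\eta$ for all $k,l\le A_0$. They form a compact set without neutral pairs. For each of them the primitive of $\alpha^\#\Xi-\beta^\#\Xi$ is continuous and not affine, so its dyadic means are not all equal. By continuity and compactness there are $K'$ and $\epsilon>0$ such that either

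$$\mathbb E\big((M_{R+K'}-M_R)^2\mid J'\big)\ge\epsilon,\tag{14}$$

or $|f^n(t)-f^m(t+d)|<\eta$ for some $n,m$ within $A(K)$ of $n_{k_R},\tilde n_{\tilde k_R}$. The constant $A(K)$ does not depend on $\eta$.

We next bound the probability of the second alternative. Put $C_1=1+2/\ln(1/\theta)$. Let $F_u$ be the event that $|P(t)|\le e^{-u}$ for some admissible $P$ whose type is within $C_1u$ of $(n_{k_R},\tilde n_{\tilde k_R})$ in each coordinate. Take a large integer $u_1\ge A(K)$, and choose $\eta$ so that $C\eta^{\kappa/2}\le e^{-u_1}$ in (9). The second alternative then implies $F_u$ with $u=u_1+\lfloor\frac i2\ln(1/\theta)\rfloor$.

Let $\mathcal B'$ be the union of $\mathcal B_N$ with the set where $|P|\le\exp(-N^{1/4})$ for some admissible $P$ with $n,m\le N^{3/2}$. Off $\mathcal B_N$ all these times are $C\ln^2N$-tame, by (T1). The radii in Lemma 2 are bounded, since the iterated preimages of a bounded set are bounded. Lemma 2 and the Besicovitch covering lemma thus give probability $O(N^{-10})$ for each $P$ with $\max(n,m)\ge n_*$. The finitely many other $P$ are nonzero polynomials and contribute less. Hence $\mathbb P(\mathcal B')=O(N^{-7})$, and off $\mathcal B'$ only values $u\le N^{1/4}$ arise from (9).

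Let $u_1\le u\le N^{1/4}$ and $R_0+N^{0.6}\le R\le R_1$. Off $\mathcal B_N$, the offending cylinders in (G1) are shorter than $J$, so the local version applies. Apart from $\mathcal B_N$ and a fraction $Cu^2e^{-\gamma\ln^2u}$ of $J$, both $t$ and $t+d$ are therefore $(\ln^2u,u^2)$-good at depth $R$.

At such points, all times allowed in $F_u$ are $\ln^3u$-tame, by (6) and (T1). The derivatives at these times are at least $2^{R-Cu}$, by comparison with the next cylinder time.

Divide $J$ into intervals $U$ of level $R-\lceil u^{3/2}\rceil$. The radii in Lemma 2 are then at most $|U|$. By (G2) and (6), the allowed times are within $Cu^{3/2}$ of the times of the smallest cylinders containing $U$ and $U+d$. So $O(u^3)$ polynomials occur in $U$. By Lemma 2 and the covering lemma, each accounts for measure $O(u^{-40}|U|)$. If $u_1$ is large, we conclude that

$$\mathbb P(F_u\setminus\mathcal B_N\mid J)\le Cu^2e^{-\gamma\ln^2u}+Cu^{-37}\le u^{-2}.$$

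Discard the intervals $J$ with $\mathbb P(\mathcal B'\mid J)>1/4$. On the others, (14) fails with probability at most $\frac18+\sum_{u\ge u_1}u^{-2}+\frac14\le\frac12$. Sum over $R_0+N^{0.6}\le R\le R_1-K'$ and use the orthogonality of martingale increments. This gives the lower bound in (13) with $A_2=\epsilon/(4K')$. ∎

Let $s_n(t)$ be the depth of the last cylinder of $t$ whose time is at most $n$. It measures the scale resolved at time $n$. Martingales with nondegenerate increments are known to avoid a given target, up to a polynomially small probability [16]. We prove the version needed here.

**Lemma 5.** $\ \mathbb P\big(|s_n-\tilde s_n|\le n^{0.4}\big)\le Cn^{-\gamma}$.

*Proof.* Put $N=\lfloor\lambda n/\ln2\rfloor$. For a small $\delta>0$ to be chosen, put $L_j=\delta^jN$, $R_j=N-\lfloor L_j\rfloor$ and $Y_j=M_{R_j}/\sqrt{L_j}$. Here $j$ runs from $1$ to the last index $j_*$ with $L_{j_*}\ge N^{0.9}$. Then $Y_{j+1}=\delta^{-1/2}(Y_j+\xi_j)$, where $\xi_j$ has conditional mean zero. Outside a set of probability $1/N$, Lemma 4 gives it conditional variance at least $A_2/2$ and conditional fourth moment at most $A_4$.

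Let $\psi(y)=\min(1,y_0/|y|)$ with $y_0^2=16\sqrt{A_4}$. We estimate the conditional mean of $\psi(Y_{j+1})$ in two cases.

If $|Y_j|>y_0$, Chebyshev's inequality gives $\mathbb P(|\xi_j|>|Y_j|/2)\le\psi(Y_j)/4$. The conditional mean is then at most $(\frac14+2\sqrt\delta)\,\psi(Y_j)$.

If $|Y_j|\le y_0$, the Paley–Zygmund inequality gives $\mathbb P(|Y_j+\xi_j|\ge\sqrt{A_2}/2)\ge p_0$, with $p_0>0$ independent of $\delta$. The conditional mean is then at most $1-p_0+C\sqrt\delta$.

For small $\delta$ we obtain

$$\mathbb E\,\psi(Y_{j+1})\le(1-p_0/2)\,\mathbb E\,\psi(Y_j)+1/N.$$

Since $j_*$ is of order $\ln N$, we get $\mathbb E\,\psi(Y_{j_*})\le CN^{-4\nu}$ for some $\nu>0$. Write $R=R_{j_*}$ and $L=L_{j_*}$. Then $|M_R|\ge N^{2\nu}\sqrt L$ outside a set of probability $CN^{-2\nu}$.

Let $\hat k$ be the generation defining $s_n$. Off $\mathcal B_N$, (11) gives

$$s_n\ln2=\lambda n-X_{\hat k}+O(\ln^2N).$$

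Each of the following bounds fails only with polynomially small probability. Doob's inequality gives $\max_{k\le n}|X_k|\le N^{0.6}$, so that $s_n=N+O(N^{0.6})$ and $k_R\le\hat k\le k_R+CL$. A second use of Doob's inequality gives $|X_{\hat k}-X_{k_R}|\le N^\nu\sqrt L$. The same holds for $t+d$, and (12) yields

$$|s_n-\tilde s_n|\ln2\ge|M_R|-CN^\nu\sqrt L>n^{0.4}.\qquad∎$$

*Proof of the Theorem for $r<4$.* Almost every starting point lies in arbitrarily small intervals $J_*$ of a fixed dyadic grid such that every $J_*+a_i$ lies in a root. On $J_*$ the phases $j_i$ are constant. For Lipschitz functions $\varphi_i$ and a nonempty set of indices $i$, put

$$g_n(t)=\prod_i\Big(\varphi_i(f^n(t+a_i))-\int\varphi_i\,d\mu_{j_i+n}\Big).$$

With $\ell=\lceil n^{0.1}\rceil$, we claim that

$$|\mathbb E\,g_n|+|\mathbb E\,g_ng_{n'}|\le Cn^{-\gamma}\qquad\text{for }n'\le n-2\ell.\tag{15}$$

Regard all cylinders as intervals of $t$, and stop each trajectory at its first cylinder of time at least $n-\ell$. Call a stopped cylinder *leading* if it lies in $J_*$, has time at most $n-\ell/2$, and lies strictly inside a cylinder of time at least $n+\ell$ of every other trajectory. Leading cylinders are pairwise disjoint. Indeed, if two belonging to different trajectories met, each would be strictly inside the other.

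On a leading cylinder of trajectory $i$, the $i$-th factor of $g_n$ has mean $O(e^{-\gamma\ell})$, by (5). All other factors of $g_n$, and all factors of $g_{n'}$, vary by $O(\theta^\ell)$, by (4). So the leading cylinders contribute $O(e^{-\gamma\ell})$ to (15).

It remains to see that they cover most of $J_*$. By Lemma 5, applied to each pair of offsets, outside a set of probability $Cn^{-\gamma}$ one of the depths $s_n(t+a_i)$ exceeds all the others by $n^{0.4}$. Off $\mathcal B_N$, the stopped cylinder of that trajectory has length at most $2^{-s_n(t+a_i)+C\ell}$. For every other index $i'$, the first cylinder of time at least $n+\ell$ contains the neighbourhood of $t$ of radius $2^{-s_n(t+a_{i'})-C\ell}$. So $t$ lies in a leading cylinder, unless it is exponentially close to $\partial J_*$. This proves (15).

For any bounded numerical sequence $b_m$, (15) gives $\mathbb E\,|n^{-1}\sum_{m\le n}b_mg_m|^2\le Cn^{-\gamma}$. By the Borel–Cantelli lemma these averages tend to zero almost everywhere along $n=k^{\lceil2/\gamma\rceil}$. Since the terms are bounded, they do so along all $n$.

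For $\Phi=\varphi_1\otimes\dots\otimes\varphi_q$, the function $\Delta_n$ is a finite sum of terms of the form $b_ng_n$. So (2) holds on $J_*$. Uniform approximation extends it to all continuous $\Phi$. Approximating $E$ by finite unions of intervals $J_*$ completes the proof. ∎

At the fully chaotic point $r=4$ the Julia set is a segment and Lemma 1 is not available, but a direct argument works. In the original coordinate, $f^n(x+a_i)=\sin^2(2^n\pi\vartheta_i)$ with $\vartheta_i=\pi^{-1}\arcsin\sqrt{x+a_i}$.

A nontrivial integer combination $\Theta$ of the $\vartheta_i$ is analytic. It is not constant: on continuing it to the left, the derivative of the term with the smallest $a_i$ blows up while the others stay bounded. So $\Theta$ maps Lebesgue measure to an absolutely continuous measure. Then $e^{2\pi i2^n\Theta}$ tends to zero weakly, by the Riemann–Lebesgue lemma. Its time averages tend to zero almost everywhere, by Borel's theorem on normal numbers. Weyl's criterion gives (2). In particular $d_n\to4/\pi^2$, the value computed in [1], for every $d_0$.

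Three consequences of (2) and (3) bear on the use of $d_\infty$ as an indicator of chaos:

i) *If the chaotic attractor has one band, then for every $d_0$ the mean distance $d_n$ itself converges to $\iint|x-y|\,d\mu_0\,d\mu_0$.* The time average along almost every single pair $(x,x+d_0)$ has the same limit.

ii) *If it has several bands, then $d_\infty$ does depend on $d_0$.* Let $\mathcal F_j$ be the distribution function of $\mu_j$. For $l\not\equiv0$,

$$D_l-D_0=\frac1p\sum_j\int(\mathcal F_j-\mathcal F_{j+l})^2\,dx>0.$$

If $w_0(d_0)=1$, the phase is almost everywhere $d_0$-periodic. It is constant on each band, so for $d_0$ shorter than a band it would be constant throughout, which is false. Hence $d_\infty>D_0$ for all small $d_0$. On the other hand, $w_0(d_0)\to1$ as $d_0\to0$, by the continuity of translations in $L^1$. So $d_\infty\to D_0$.

iii) The limit $D_0$ vanishes at regular parameters and is positive at CE parameters. Thus, *for almost every $r$, $\lim_{d_0\to0}d_\infty$ is positive exactly when the LE is positive.*

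In conclusion, the saturation observed in [1] holds for almost every logistic map and every initial separation, and its value is given by (3). It follows from the asymptotic independence of any finite family of trajectories at fixed offsets, which the triangular map shows is not a consequence of mixing alone. We have not treated the null set of parameters which are neither regular nor CE. Nor have we used or justified the quadratic recursion for $d_n$, or the critical exponent, proposed in [1].
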